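# A direct proof of the correspondence between idempotent states and group-like projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faal and Kasprzak proved that idempotent states on a locally compact quantum group correspond bijectively to scaling-invariant group-like projections on its dual. We give a short proof in full generality. An identity for the antipode and the Weierstrass approximation theorem show that such a projection is positive definite, and the GNS construction then produces the state. The proof uses no coideals, conditional expectations, modular groups or computations with Haar weights.

## 1. The theorem

Let $\mathbb G$ be a locally compact quantum group. Put $M=L^\infty(\widehat{\mathbb G})$, and let $\Delta$, $S$, $R$, $\tau$ be the comultiplication, antipode, unitary antipode and scaling group of $\widehat{\mathbb G}$. A *group-like projection* is a non-zero self-adjoint projection $P\in M$ with
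$$\Delta(P)(1\otimes P)=P\otimes P .$$
A state $\omega$ on $C_0^u(\mathbb G)$ is *idempotent* if $\omega*\omega=\omega$. Let $U$ be the universal unitary representation of $\widehat{\mathbb G}$, and write
$$P_\omega=(\mathrm{id}\otimes\omega)(U),\qquad \omega\in C_0^u(\mathbb G)^* .$$

**Theorem 1** (Faal–Kasprzak [FK, Theorems 3.1 and 4.3]). *The map $\omega\mapsto P_\omega$ is a bijection from the idempotent states on $C_0^u(\mathbb G)$ onto the group-like projections $P\in M$ satisfying $\tau_t(P)=P$ for all $t\in\mathbb R$.*

The half-lifted multiplicative unitary used in [FK] is $U^*$. Slicing it by an idempotent state gives the same projection.

**Previous work.** For a classical group, idempotent states correspond to compact subgroups [Ke]. For the dual of a classical group, they correspond to open subgroups [IS]. Finite quantum groups are treated in [FS].

The only proof of the general theorem that I know is that of [FK]. Its main part is surjectivity, which it obtains as follows.

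1. It builds a coideal from $P$ and uses the Podleś condition to prove that $P$ is fixed by a modular group.
2. It passes to the codual coideal, finds a square-integrable element there using the Tomita algebra, and deduces that this coideal is integrable.
3. It obtains a state from the Kasprzak–Khosravi correspondence between idempotent states and integrable scaling-invariant coideals [KK, Theorem 4.2], which strengthens a theorem of Salmi and Skalski [SS].
4. It identifies the projection of that state with $P$, using coduality and minimality.

The other direction uses the conditional expectations and invariance results of [SS]. The later extension to contractive idempotents [Ka] takes Theorem 1 as an input.

**What is new.** Section 3 replaces this chain by a direct proof of the inequality $(\mu^\sharp*\mu)(P)\ge0$, and gives a short proof of the other direction. It uses only the foundational facts listed in Section 2. No earlier result about idempotent states or group-like projections is assumed.

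Section 4 is not needed for Theorem 1. It recovers the additional assertions of [FK, Theorems 3.1 and 3.4], and shows that scaling invariance is equivalent to the second identity $\Delta(P)(P\otimes1)=P\otimes P$.

## 2. Standard facts

Let $M$ act on $H=L^2(\mathbb G)$. Facts (A) and (B) are from [KV1, KV2], and (C) and (D) are from [Ku].

**(A)** The antipode $S=R\circ\tau_{-i/2}$ is $\sigma$-weakly closed and densely defined. Its domain $D(S)$ is a unital algebra, and $S(xy)=S(y)S(x)$. The map $R$ is an involutive $*$-antiautomorphism commuting with $\tau$.

**(B)** The left regular representation $W\in M\bar\otimes B(H)$ is a unitary satisfying $\Delta(x)=W^*(1\otimes x)W$. Its slices lie in $D(S)$, and
$$S\big((\mathrm{id}\otimes\rho)(W)\big)=(\mathrm{id}\otimes\rho)(W^*),\qquad \rho\in B(H)_* .$$

**(C)** Let $L$ be the set of $\mu\in M_*$ for which there is $\mu^\sharp\in M_*$ with
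$$\mu^\sharp(x)=\overline{\mu(S(x)^*)},\qquad x\in D(S).$$
Then $L$ is a Banach $*$-algebra with product $\mu*\nu=(\mu\otimes\nu)\circ\Delta$, involution $\sharp$ and norm $\max(\|\mu\|,\|\mu^\sharp\|)$. The set $L\cap M_*^+$ spans a dense subspace of $M_*$, as one sees by Gaussian averaging over $\tau$.

**(D)** The algebra $C_0^u(\mathbb G)$ is the enveloping C\*-algebra of $L$. The canonical map is $\lambda(\mu)=(\mu\otimes\mathrm{id})(U)$, where $U$ is a unitary multiplier of $C_0(\widehat{\mathbb G})\otimes C_0^u(\mathbb G)$ with
$$(\Delta\otimes\mathrm{id})(U)=U_{13}U_{23},\qquad(\mathrm{id}\otimes\Delta^u_{\mathbb G})(U)=U_{13}U_{12}.$$
In particular, $\mu(P_\omega)=\omega(\lambda(\mu))$, the map $\omega\mapsto P_\omega$ is injective, and $P_{\omega*\omega}=P_\omega^2$.

The definition in (C) describes the annihilator of the graph of $S$. Since the graph is closed, the Hahn–Banach theorem gives, for $x,a\in M$,
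$$x\in D(S)\text{ and }S(x)=a^*\quad\Longleftrightarrow\quad \mu^\sharp(x)=\overline{\mu(a)}\ \text{ for all }\mu\in L. \tag{1}$$

## 3. Proof of Theorem 1

Injectivity was noted in (D).

### From states to projections

Let $\omega$ be an idempotent state. By (D), $P=P_\omega$ is a non-zero contractive idempotent, hence a self-adjoint projection.

We have $\mu^\sharp(P)=\omega(\lambda(\mu)^*)=\overline{\mu(P)}$, so $S(P)=P$ by (1). Hence $\tau_{-i}(P)=S^2(P)=P$. Thus $t\mapsto\tau_t(P)$ extends to a bounded entire function of period $i$, which is constant by Liouville's theorem.

Represent the second leg of $U$ on the GNS space of $\omega$, with cyclic unit vector $\xi$. For $\eta\in PH$ we have $\langle\eta\otimes\xi,U(\eta\otimes\xi)\rangle=\|\eta\|^2$. Since $U$ is unitary,
$$U(\eta\otimes\xi)=\eta\otimes\xi,\qquad\eta\in PH. \tag{2}$$
Therefore
$$\Delta(P)(1\otimes P)=(\mathrm{id}\otimes\mathrm{id}\otimes\omega_\xi)(U_{13}U_{23}P_2)=(\mathrm{id}\otimes\mathrm{id}\otimes\omega_\xi)(U_{13}P_2)=P\otimes P .$$

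### From projections to states

Let $P$ be a $\tau$-invariant group-like projection, and put $E=\Delta(P)$.

**Step 1: moving elements across $E$.** We claim that
$$y\in D(S),\quad\Delta(y)(1\otimes P)=y\otimes P\quad\Longrightarrow\quad(1\otimes y)E=(S(y)\otimes1)E. \tag{3}$$
By (B), the hypothesis says
$$(1\otimes y)W(1\otimes P)=W(1\otimes P)(y\otimes1).$$
Slice the second leg by an arbitrary normal functional and apply $S$. By (A) and (B), this gives
$$(1\otimes y)W^*(1\otimes P)=(S(y)\otimes1)W^*(1\otimes P).$$
Multiplying on the right by $W$ proves (3).

By $\tau$-invariance, $P\in D(S)$ and $S(P)=R(P)$, which is a projection. For $y=P$, (3) reads $P\otimes P=(R(P)\otimes1)E$, so $P\le R(P)$. Applying $R$ gives the reverse inequality. Thus
$$S(P)=R(P)=P,\qquad\text{and so}\qquad\mu^\sharp(P)=\overline{\mu(P)}\quad(\mu\in L). \tag{4}$$

Now put
$$a_\mu=(\mathrm{id}\otimes\mu)(E)\quad(\mu\in M_*),\qquad b_\mu=(\mu^\sharp\otimes\mathrm{id})(E)\quad(\mu\in L).$$
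Coassociativity gives $(\mathrm{id}\otimes\Delta)(E)P_3=E\otimes P$, so $\Delta(b_\mu)(1\otimes P)=b_\mu\otimes P$. For $\mu,\nu\in L$, (4) gives
$$\nu^\sharp(b_\mu)=(\nu*\mu)^\sharp(P)=\overline{(\nu*\mu)(P)}=\overline{\nu(a_\mu)}.$$
By (1), $b_\mu\in D(S)$ and $S(b_\mu)=a_\mu^*$. Hence (3) yields
$$(a_\mu^*\otimes1)E=(1\otimes b_\mu)E,\qquad\mu\in L. \tag{5}$$

**Step 2: $(\mu^\sharp*\mu)(P)\ge0$ for every $\mu\in L$.** Fix $\mu$, and define a normal functional on $M$ by $f(x)=\mu^\sharp(xa_\mu)$. For every $\nu\in M_*^+$, the adjoint of (5) gives
$$f(a_\nu)=(\mu^\sharp\otimes\nu)\big(E(a_\mu\otimes1)\big)=(\mu^\sharp\otimes\nu)\big(E(1\otimes b_\mu^*)\big)=\nu(b_\mu b_\mu^*)\ge0. \tag{6}$$

Let $\nu\in L\cap M_*^+$, so that $a_\nu\ge0$, and let $p$ be a real polynomial. Iterating (5) gives $(p(a_\nu)\otimes1)E=(1\otimes p(b_\nu))E$. Multiply each side on the right by its adjoint and apply $\mathrm{id}\otimes\nu$. The result is
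$$p(a_\nu)\,a_\nu\,p(a_\nu)=a_{\nu'},\qquad\text{where }\ \nu'=\nu\big(p(b_\nu)\,\cdot\,p(b_\nu)^*\big)\in M_*^+ .$$
By (6), $f(a_\nu p(a_\nu)^2)\ge0$. Approximate $(t+\varepsilon)^{-1/2}$ uniformly on $[0,\|a_\nu\|]$ by real polynomials, and then let $\varepsilon\downarrow0$. We obtain $f(s_\nu)\ge0$, where $s_\nu$ is the support projection of $a_\nu$.

Since $s_{\nu_1+\nu_2}\ge s_{\nu_1},s_{\nu_2}$, these projections form an upward directed family. Their supremum $q$ therefore satisfies $f(q)\ge0$. We have $qa_\nu=a_\nu$ for all $\nu\in L\cap M_*^+$, hence for all $\nu\in M_*$ by the density in (C). Consequently
$$(\mu^\sharp*\mu)(P)=\mu^\sharp(a_\mu)=\mu^\sharp(qa_\mu)=f(q)\ge0 .$$

**Step 3: the state.** By Step 2, $h(\mu)=\mu(P)$ is a positive functional on the Banach $*$-algebra $L$. Form the GNS Hilbert space with $\langle[\mu],[\nu]\rangle=h(\mu^\sharp*\nu)$, and let $\pi$ be the $*$-representation of $L$ by left multiplication. As usual, $\pi$ is contractive because, for $\mu$ in the open unit ball of $L$, the element $1-\mu^\sharp*\mu$ has a self-adjoint square root in the unitization.

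Choose $\nu\in L$ with $\nu(P)=1$ and put $e=\nu(\,\cdot\,P)$. Since $S(xP)=PS(x)$ for $x\in D(S)$, we have $e\in L$, with $e^\sharp=\nu^\sharp(\,\cdot\,P)$. The group-like identity gives
$$h(\mu*e)=(\mu\otimes\nu)\big(E(1\otimes P)\big)=h(\mu),\qquad\mu\in L.$$
By (4), also $h(e^\sharp*\mu)=\overline{h(\mu^\sharp*e)}=h(\mu)$. Hence
$$\mu(P)=h(e^\sharp*\mu*e)=\langle[e],\pi(\mu)[e]\rangle .$$

By (D), $\pi$ extends to $C_0^u(\mathbb G)$. The vector $[e]$ then defines a positive functional $\omega$ with $\omega(\lambda(\mu))=\mu(P)$ for all $\mu\in L$, that is, $P_\omega=P$. Since $P^2=P$, (D) gives $\omega*\omega=\omega$. Finally, $\omega\ne0$ and $\|\omega\|=\|\omega*\omega\|=\|\omega\|^2$, so $\omega$ is a state. ∎

### Comments on the proof

Suppose that $M=\ell^\infty(\Gamma)$ and $P$ is the indicator of a subgroup $K$. Then (6) says that $\sum_{C\in\Gamma/K}\nu(C)|\mu(C)|^2\ge0$. The functional calculus removes the weights $\nu(C)$, leaving $(\mu^\sharp*\mu)(P)=\sum_C|\mu(C)|^2$.

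Relation (3) is the familiar identity for a cointegral or a separability idempotent [VD]. Its adjoint form appears in the proof of [FK, Theorem 3.4], where it is derived from Haar weights for a projection already known to come from a state. Here it is proved first and used to construct the state.

The GNS construction on $L$ was studied by Daws and Salmi [DS]. They show that a positive definite element need not come from a positive functional on $C_0^u(\mathbb G)$. In our situation the element $e$ supplies the required vector, so no coamenability assumption is needed.

## 4. Complements

This section uses some further standard facts from [KV1, KV2, Ku]. Let $\chi$ denote the flip, and let $\varphi,\psi$ be the left and right Haar weights of $\widehat{\mathbb G}$.

* We have $\Delta R=\chi(R\otimes R)\Delta$, $\ \Delta\tau_t=(\tau_t\otimes\tau_t)\Delta$, $\ \Delta\sigma^\psi_t=(\sigma^\psi_t\otimes\tau_{-t})\Delta$ and $\sigma^\varphi_t=R\sigma^\psi_{-t}R$.
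* The slices of $W$ in (B) form a core for $S$.
* In the conventions of [FK], $W\in M\bar\otimes L^\infty(\mathbb G)'$. The multiplicative unitary $V\in M\bar\otimes L^\infty(\mathbb G)$ of $\mathbb G$ is the reduced image of $U^*$. Its slices $(\mu\otimes\mathrm{id})(V)$ are $\sigma$-weakly dense in $L^\infty(\mathbb G)$, and
$$V^*(1\otimes y)V=\chi\Delta(y)\quad(y\in M),\qquad U_{23}^*V_{12}U_{23}=V_{12}U_{13}^* .$$

**Lemma 2.** *Let $P\in M$ be a non-zero projection and let $x\in B(H)$. If $(x\otimes1)\Delta(P)=0$ or $(1\otimes x)\Delta(P)=0$, then $x=0$.*

*Proof.* In the first case, take $\rho\in B(H)_*^+$ and put $\nu=\rho(x\,\cdot\,x^*)|_M$. Left invariance holds on all of $M^+$ [KV2, Proposition 3.1], so
$$\nu(1)\varphi(P)=\varphi\big((\nu\otimes\mathrm{id})\Delta(P)\big)=0.$$
As $\varphi$ is faithful, $\rho(xx^*)=0$ for every such $\rho$. The second case is the same, with $\psi$ in place of $\varphi$. ∎

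Group-like projections need not be $\tau$-invariant [Ka, Example 1.7]. I have not found the following criterion in the literature in this generality; see [CKS] for the Hopf-algebraic setting.

**Proposition 3.** *For a group-like projection $P\in M$, the following are equivalent:*

(a) *$P$ is $\tau$-invariant;*

(b) *$R(P)=P$;*

(c) *$\Delta(P)(P\otimes1)=P\otimes P$.*

*Proof.* The implication (a)⇒(b) is (4). For (b)⇒(c), apply $\chi(R\otimes R)$ to $(1\otimes P)\Delta(P)=P\otimes P$.

Assume (c), and put $E=\Delta(P)$. Apply $\mathrm{id}\otimes\Delta$ to $E(1\otimes P)=P\otimes P=E(P\otimes1)$. Since $(\mathrm{id}\otimes\Delta)(E)=W_{12}^*E_{23}W_{12}$, we obtain
$$E_{23}W_{12}E_{23}=W_{12}E_{23}P_1=E_{23}W_{12}P_1. \tag{7}$$
For $\theta\in B(H\otimes H)_*$, put $\rho=\theta((\,\cdot\otimes1)E)$ and $u=(\mathrm{id}\otimes\rho)(W)$. By (7), $uP=(\mathrm{id}\otimes\theta)(E_{23}W_{12}E_{23})$ is a slice of $W$. By (B) and the adjoint of (7),
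$$S(uP)=(\mathrm{id}\otimes\theta)(E_{23}W_{12}^*E_{23})=(\mathrm{id}\otimes\theta)(P_1W_{12}^*E_{23})=PS(u).$$

The functionals $\rho$ are dense in $B(H)_*$ by Lemma 2, so the elements $u$ form a core for $S$. As $S$ is closed, $uP\in D(S)$ and $S(uP)=PS(u)$ for every $u\in D(S)$. Taking $u=1$ gives $S(P)=P$. This implies (a) by the Liouville argument of Section 3. ∎

Together with Theorem 1 and Proposition 3, the next proposition gives all the assertions of [FK, Theorems 3.1 and 3.4]. The proofs of (i), (iv) and (v) follow the ideas of [FK].

**Proposition 4.** *Let $\omega$ be an idempotent state and $P=P_\omega$. Put*
$$\mathcal E(x)=(\mathrm{id}\otimes\omega)(U^*(x\otimes1)U),\qquad N=\mathcal E(L^\infty(\mathbb G)),\qquad\widetilde N=N'\cap M.$$
*Then:*

(i) *$\widetilde N=\{y\in M:\Delta(y)(1\otimes P)=y\otimes P\}$;*

(ii) *$N=\{x\in L^\infty(\mathbb G):xP=Px\}$;*

(iii) *$P$ is a minimal and central projection of $\widetilde N$;*

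(iv) *$\sigma_t^\psi(P)=\sigma_t^\varphi(P)=P$ for all $t\in\mathbb R$;*

(v) *the elements $(\mu\otimes\mathrm{id})\Delta(P)$, $\mu\in M_*$, are $\sigma$-weakly dense in $\widetilde N$.*

*Proof.* (i) We have $(\mathrm{id}\otimes\mathcal E)(V)=V(P\otimes1)$. Hence $\mathcal E$ is a normal, $*$-preserving, idempotent map on $L^\infty(\mathbb G)$, and $N$ is the $\sigma$-weak closure of the slices $(\mu\otimes\mathrm{id})(V(P\otimes1))$. So $y\in M$ lies in the von Neumann algebra $\widetilde N$ exactly when $(1\otimes y)V(P\otimes1)=V(P\otimes y)$. Multiply on the left by $V^*$ and flip.

(ii) By (i), $P$ commutes with $N$. Conversely, (2) gives $\mathcal E(x)P=PxP$ for every $x\in L^\infty(\mathbb G)$. If $x$ commutes with $P$, then $z=x-\mathcal E(x)$ satisfies $zP=0$. Therefore $(1\otimes z)\Delta(P)=W^*(1\otimes zP)W=0$, and $z=0$ by Lemma 2.

(iii) By (i), $\widetilde N$ is $\tau$-invariant, so $\widetilde N\cap D(S)$ is $\sigma$-weakly dense in it. For $y$ in this intersection, multiply the conclusion of (3) on the right by $1\otimes P$. This gives $P\otimes yP=S(y)P\otimes P$, so $yP\in\mathbb CP$. Thus $\widetilde NP=\mathbb CP$, and taking adjoints gives $P\widetilde N=\mathbb CP$. In particular, $yP=PyP=Py$ for all $y\in\widetilde N$.

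(iv) The formula for $\Delta\sigma^\psi_t$ and (i) give $\sigma_t^\psi(P)\in\widetilde N$. By (iii), $\sigma_t^\psi(P)P\in\{0,P\}$, and by continuity it always equals $P$. So $P\le\sigma_t^\psi(P)$ for all $t$, which forces equality. The statement for $\sigma^\varphi$ follows from $R(P)=P$.

(v) Let $Y$ be the $\sigma$-weak closure of these elements. It is self-adjoint, and it lies in $\widetilde N$ by coassociativity. By (3), it is stable under left multiplication by $\widetilde N\cap D(S)$. Hence it is a $\sigma$-weakly closed two-sided ideal, so $Y=z\widetilde N$ for a central projection $z$. Then $(1\otimes(1-z))\Delta(P)=0$, and $z=1$ by Lemma 2. ∎
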